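\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}{Observation}
\newcommand{\eop}{\qquad\hspace*{\fill} $\blacksquare$}
\newcommand{\openeop}{\qquad\hspace*{\fill} $\square$}
\begin{document}

\title{\bf Degree Sequences and the Complexity of Forcing Hamilton Cycles and $k$-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A degree sequence is forcibly hamiltonian if each of its realizations has a
Hamilton cycle. Chv\'atal's theorem is the best monotone sufficient condition
for this, and there are analogous theorems for 1-factors and 2-factors. None of
these conditions is necessary, and the search for an exact description goes back
to Nash-Williams.

\vspace{1.5mm}\noindent
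We show that no good characterization exists unless $\mathrm{NP}=\mathrm{coNP}$.
Recognizing forcibly hamiltonian sequences is coNP-hard, and for every fixed
$k\ge1$, recognizing forcibly $k$-factor graphical sequences is coNP-complete.
Both results hold for sequences of length $n$ whose terms are all at least
$\frac12n-n^{\varepsilon}$.

\vspace{1.5mm}\noindent
The same construction gives hardness for forcibly pancyclic, traceable and
$t$-tough sequences ($t\le1$), and for forcibly $\kappa$-connected sequences
when $\kappa$ is part of the input.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $G[Z]$ for the subgraph
induced by $Z$, and $\omega(G)$ for the number of components of $G$. A graph is
\textit{$t$-tough} if $|S|\ge t\cdot\omega(G-S)$ whenever $\omega(G-S)>1$, and a
\textit{$k$-factor} is a $k$-regular spanning subgraph. For notions from
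complexity theory we refer to \cite{GJ}.

A graph with vertex degrees $\pi=(d_1\le\dots\le d_n)$ is a
\textit{realization} of $\pi$, and $\pi$ is \textit{graphical} if it has a
realization. A graphical sequence is \textit{potentially~$P$} if at least one of
its realizations has the property $P$, and \textit{forcibly~$P$} if all of them
do. As the input to an algorithm, a sequence is always written out term by term.

The classical degree conditions for a Hamilton cycle describe families of
forcibly hamiltonian sequences. The conditions of Dirac and P\'osa are both
contained in the following result.

\begin{thm}[\cite{Chv}]\label{thm:chv}
\; A graphical sequence $(d_1\le\dots\le d_n)$ with $n\ge3$ is forcibly
hamiltonian if $d_i>i$ or $d_{n-i}\ge n-i$ holds for each $i<\frac12n$.
\end{thm}

This theorem is \textit{best monotone}: it contains every sufficient condition
that remains true when degrees are increased. Best monotone conditions are also
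known for 1-factors \cite{BC,LV}, for toughness \cite{Tough}, and for many other
properties \cite{Survey}. Bauer, Broersma, van den Heuvel, Kahl and Schmeichel
\cite{Factors} found the one for 2-factors. They conjectured that for
$k$-factors the number of conditions grows superpolynomially with $k$, and so
looked for sufficient conditions that are cheaper to check.

Best monotone conditions need not be necessary. Nash-Williams \cite{NW} showed
that every $d$-regular graph on $2d+1\ge5$ vertices is hamiltonian, although its
degrees violate Chv\'atal's condition. Bauer, Lesniak, Nevo and Schmeichel
\cite{BLNS} conjecture that such exceptions are asymptotically rare. The
underlying problem, which goes back to \cite{NW}, is to say exactly which
sequences are forcibly hamiltonian, or forcibly $k$-factor graphical; see
\cite{Rao} for a survey of problems of this kind. The corresponding question on
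potentially $k$-factor graphical sequences has a simple answer, due to Kundu
\cite{Kundu}. Our main results show that no such answer can be expected for the
forcible questions.

\begin{thm}\label{thm:mainH}
\quad It is coNP-hard to decide whether a graphical sequence is forcibly
hamiltonian.
\end{thm}

\begin{thm}\label{thm:mainF}
\quad For every fixed $k\ge1$, it is coNP-complete to decide whether a graphical
sequence is forcibly $k$-factor graphical.
\end{thm}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no system of short, efficiently
verifiable certificates covers all forcibly hamiltonian sequences. Unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$, these sequences cannot be described by
polynomially many efficiently checkable conditions, even if the conditions are
chosen separately for each $n$. The same is true for 2-factors, although the
best monotone theorem in \cite{Factors} has only four families of conditions,
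and a single graph can be tested for a 2-factor in polynomial time.

The NP-completeness of hamiltonicity does not give Theorem~\ref{thm:mainH},
since a degree sequence retains very little of a graph. The situation differs
for codegree bounds in hypergraphs, where a bound is attached to every
$(r-1)$-set of vertices, and Zhang \cite{Zhang} proved hardness by a reduction
from hamiltonicity. For graphs, Zhang and Tian \cite{ZT} recently showed that
recognizing potentially planar sequences is NP-complete. Closer to our topic,
Wang \cite{Wang} asked for the complexity of recognizing forcibly
$\kappa$-connected sequences. We determine it when $\kappa$ is part of the
input; our construction says nothing about fixed $\kappa$.

In Section~\ref{s2} we reduce 3-SAT to a problem on splitting a list of integers
in two. In Section~\ref{s3} we encode this problem in a degree sequence, so that
a solution yields a realization with a cutset separating two large parts. The
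main task is then to show that this is the only way in which a realization can
fail to have a Hamilton cycle (Section~\ref{s4}) or a $k$-factor
(Section~\ref{s5}). In Section~\ref{s6} we move the hard sequences to within
$n^{\varepsilon}$ of Dirac's bound, and treat some further properties.

\section{A splitting problem for integer sequences}\label{s2}

Throughout the paper, $\varphi$ is a formula in conjunctive normal form on
variables $u_1,\dots,u_\nu$, with three distinct variables in each clause.
Satisfiability of such formulas is NP-complete \cite{GJ}. We first express it
through the partial sums of a sequence with variable signs.

Write down the list of clauses $\nu+1$ times in succession, obtaining
$D_1,\dots,D_R$, and call each copy of the list a \textit{block}. (Repeating the
list to stabilize a monotone assignment is a known device; see \cite{LMS}.) Set
\[w=2\nu,\qquad N=wR,\qquad E=2N^3,\]
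and note that $N\ge4w\ge24$. For $p=(r-1)\nu+s$ with $1\le r\le R$ and
$1\le s\le\nu$, let $\tau_p$ be $1$, $-1$ or $0$ according as $u_s$ occurs in
$D_r$ positively, negatively or not at all. Define $e_1,\dots,e_N$ by
$e_{2p-1}=E+\tau_p$ and $e_{2p}=E$. For $0\le i,j\le N$, let
\[c(i,j)=2N(j-i-w)^2+\gamma_1(i)+\gamma_2(j),\]
where
\[\gamma_1(i)=\begin{cases}E-N,&\text{$i$ odd},\\ 1,&w\mid i,\\
N,&\text{otherwise},\end{cases}\qquad\qquad
\gamma_2(j)=\begin{cases}E,&\text{$j$ odd},\\ 0,&\text{$j$ even}.\end{cases}\]
We have $0\le c(i,j)\le12N^3$.

\begin{lem}\label{lem:signs}
\quad The formula $\varphi$ is satisfiable if and only if there are signs
$\sigma_1,\dots,\sigma_N\in\{1,-1\}$ whose partial sums
$P_i=\sum_{j\le i}\sigma_je_j$ satisfy
\begin{equation}\label{eq:signs}
P_i-P_j\le c(i,j)\qquad\text{for all $0\le i,j\le N$.}
\end{equation}
\end{lem}

\textbf{Proof:}\quad Call the signs \textit{paired} if
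$\sigma_{2p}=-\sigma_{2p-1}$ for all $p$. In that case, writing
$y_p=\sigma_{2p-1}$, we have
\begin{equation}\label{eq:paired}
P_{2p}=\sum_{q\le p}y_q\tau_q\qquad\text{and}\qquad P_{2p-1}=P_{2p}+y_pE.
\end{equation}
We read $y_{(r-1)\nu+1},\dots,y_{r\nu}$ as the $r$th truth assignment, with $1$
meaning true. For $i=(r-1)w$, the difference $P_i-P_{i+w}$ is the number of
false literals of $D_r$ under this assignment, minus the number of true ones.
Since $c(i,i+w)=1$, inequality \eqref{eq:signs} holds for $(i,i+w)$ exactly when
the $r$th assignment satisfies $D_r$.

If $\varphi$ is satisfiable, take paired signs for which all $R$ assignments
equal one satisfying assignment. If $j\ne i+w$, then \eqref{eq:paired} and
$\gamma_1\ge\gamma_2-N$ give
\[P_i-P_j\le\gamma_2(i)+\gamma_2(j)+\tfrac12N\le c(i,j).\]
If $j=i+w$ and $w\nmid i$, then any terms $\pm E$ cancel, and
$P_i-P_j\le\nu\le c(i,j)$. The remaining case was treated above.

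Conversely, suppose \eqref{eq:signs} holds. If $\sigma_{2p}=\sigma_{2p-1}$, then
$|P_{2p}-P_{2p-2}|\ge2E-1$. But $c(2p,2p-2)$ and $c(2p-2,2p)$ are both at most
$2N(w+2)^2+N<2E-1$. So the signs are paired. If $y_p=1$ and $y_{p+\nu}=-1$, then
for $i=2p-1$ we get
\[P_i-P_{i+w}\ge2E-\nu>2E-N=c(i,i+w),\]
a contradiction. Hence, from one assignment to the next, a variable can change
only from false to true. There are at most $\nu$ changes in all, so the
assignment is constant on one of the $\nu+1$ blocks. That assignment
satisfies~$\varphi$.\eop

\bigskip
A \textit{supply system} consists of a set $X$ of $2N$ \textit{customers} and
three sets $A_0,A_1,A_2$ of \textit{suppliers}, all disjoint, together with a
nonnegative integer \textit{weight} $\lambda(v)$ for each element $v$. We write
$\lambda(Y)$ for the total weight of a set $Y$, and put
\[f_i(j)=\sum_{s\in A_i}\min\{\lambda(s),j\}.\]
A \textit{split} is a partition $X=X_1\cup X_2$ with $|X_1|=|X_2|=N$. Its
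\textit{excess} is the maximum of
\[\lambda(Y_1)+\lambda(Y_2)-f_0(|Y_1|+|Y_2|)-f_1(|Y_1|)-f_2(|Y_2|)\]
over all $Y_1\subseteq X_1$ and $Y_2\subseteq X_2$, and the split is
\textit{feasible} if its excess is~$0$. By the max-flow min-cut theorem, a
split is feasible if and only if each $x\in X_i$ can be joined to $\lambda(x)$
distinct suppliers in $A_0\cup A_i$, with no supplier $s$ used more than
$\lambda(s)$ times.

\begin{thm}\label{thm:split}
\quad From $\varphi$ one can construct in polynomial time a supply system that
has a feasible split if and only if $\varphi$ is satisfiable. Its customers have
weight $O(N^5)$, and its suppliers have weight at most $2N$.
\end{thm}

\textbf{Proof:}\quad Let $L=60N^3$, $v_j=L(N^2+N-j)$ and $V(j)=v_1+\dots+v_j$.
The customers come in $N$ pairs, the $j$th pair having weights $v_j+e_j$ and
$v_j-e_j$. Since $e_j<\frac12L$, both members of a pair are heavier than all
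members of later pairs. Define
\[g_1(i)=4Ni(i+w-2N)+\gamma_1(i)-1,\qquad g_2(j)=4Nj(j-w-2N)+\gamma_2(j).\]
We will choose the suppliers so that
\begin{align*}
f_0(j)&=c(0,0)+2Nj(4N-j)&&\text{for $1\le j\le2N$},\\
f_i(j)&=V(j)+g_i(j)&&\text{for $0\le j\le N$ and $i=1,2$}.
\end{align*}
With $f_0(0)=0$, all three prescribed functions vanish at $0$ and have positive,
decreasing increments. For $f_0$ this is clear. For $f_1$ and $f_2$ it holds
because $|g_i|\le14N^3$, so that the $j$th increment is within $28N^3$ of $v_j$.
A function with increments $\delta_1\ge\dots\ge\delta_r>0$ is obtained by taking
$\delta_j-\delta_{j+1}$ suppliers of weight $j$ for $1\le j\le r$, where
$\delta_{r+1}=0$. So the required suppliers exist, and there are $O(N^5)$ of
them. Expanding the square in the definition of $c$, we find
\begin{equation}\label{eq:id}
f_0(i+j)+f_1(i)+f_2(j)=V(i)+V(j)+c(i,j)\qquad\text{for $(i,j)\ne(0,0)$}.
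\end{equation}

Suppose a feasible split puts $j+t$ members of the first $j$ pairs in $X_1$, and
$j-t$ in $X_2$. By \eqref{eq:id},
\[2V(j)\le V(j+t)+V(j-t)+12N^3=2V(j)-Lt^2+12N^3,\]
and so $t=0$. As this holds for every $j$, a feasible split separates every
pair.

A split that separates every pair is given by signs, with the weight
$v_j+\sigma_je_j$ in $X_1$ and $v_j-\sigma_je_j$ in $X_2$. The $i$ heaviest
members of $X_1$ then weigh $V(i)+P_i$, and the $j$ heaviest members of $X_2$
weigh $V(j)-P_j$. By \eqref{eq:id}, the split is feasible if and only if
\eqref{eq:signs} holds. Now apply Lemma~\ref{lem:signs}.\eop

\section{The degree sequences}\label{s3}

Fix an integer $k\ge1$; for the results on Hamilton cycles we take $k=1$. We
modify the system of Theorem~\ref{thm:split} in three steps.

(1)\quad Let $\Gamma=18N^2+2k+2$. Multiply the weight of each customer by
$\Gamma$, and replace each supplier by $\Gamma$ copies of itself.

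(2)\quad Add $6N^2$ \textit{spare} suppliers of weight $1$ to each of
$A_0,A_1,A_2$.

(3)\quad Add suppliers of weight $0$ to $A_0$ so that its size $\alpha$ exceeds
$\lambda(A_0)+2k$, and put $\ell=\alpha+2N+1$. Then add more than $2N+2k$
suppliers of weight $0$ to each of $A_1,A_2$, so that both sets have the same
size $m$, where $m+N$ is odd and $m\ge5k\ell+\max_{x\in X}\lambda(x)$.

Step (1) multiplies the excess of each split by $\Gamma$. Step (2) lowers it by
at most $18N^2$, and step (3) leaves it unchanged. Hence
\begin{equation}\label{eq:gap}
\text{if some split now has excess at most $2k$, then $\varphi$ is satisfiable.}
\end{equation}

Let $\mu=3m$ and $h=1000\mu^2$. Take new sets $F_1$ and $F_2$ of sizes $4h$ and
$7h$, and set
\[A=A_0,\qquad C=X\cup A_1\cup A_2\cup F_1\cup F_2,\]
\[a=N+m+4h,\qquad b=N+m+7h.\]
Thus $|C|=a+b$, and both $a$ and $b$ are odd. We define a sequence $\rho$ on
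$A\cup C$ by
\[\rho(v)=\begin{cases}
\alpha+a+b-1-\lambda(v),&v\in A,\\
\alpha+a-1-\lambda(v),&v\in A_1,\\
\alpha+b-1-\lambda(v),&v\in A_2,\\
\alpha+m-\lambda(v),&v\in X,\\
\alpha+m+4h-1,&v\in F_1,\\
\alpha+m+6h,&v\in F_2.
\end{cases}\]
The next two lemmas relate satisfiability to realizations of $\rho$ in which $A$
is a cutset.

\begin{lem}\label{lem:yes}
\quad If $\varphi$ is satisfiable, then $\rho$ has a realization $G_0$ in which
$C$ is partitioned into sets $C_1,C_2$, of sizes $a,b$, with no edge between
them.
\end{lem}

\textbf{Proof:}\quad Let $X_1,X_2$ be a split that is feasible after step (1).
We first build a graph $Q$ on the customers and suppliers with $d_Q=\lambda$.
Join each $x\in X_i$ to $\lambda(x)$ suppliers in $A\cup A_i$, using no spare
supplier, and using each supplier $s$ at most $\lambda(s)$ times. Call the
unused part of a weight its \textit{residue}. For $i=1,2$, if the residues in
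$A_i$ have odd sum, join a spare supplier of $A_i$ to an unused spare supplier
of $A$. The total of all weights is even, so the residues now have even sum in
each of $A,A_1,A_2$.

In each of these sets, the residues are at most $\Delta=2N$, and at least
$6N^2-2\ge\Delta^2+\Delta$ of them are positive. By the Erd\H{o}s--Gallai
theorem \cite{EG}, nonnegative integers $r_1\ge r_2\ge\cdots$ with even sum form
a graphical sequence if
\[\sum_{i\le j}r_i\le j(j-1)+\sum_{i>j}\min\{r_i,j\}\qquad\text{for all $j$.}\]
For the residues, the left side is at most $j\Delta$. This is bounded by the
first term on the right if $j>\Delta$, and by the second if $j\le\Delta$. So we
can complete $Q$ by adding edges inside each of $A,A_1,A_2$.

Now let $C_i=X_i\cup A_i\cup F_i$. In $G_0$, two vertices of $A\cup A_i\cup X_i$
are adjacent unless both are customers or they are adjacent in $Q$. In addition,
$F_i$ is completely joined to $A\cup A_i$, the set $F_1$ is a clique, and $F_2$
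induces a $6h$-regular graph. The degrees of $G_0$ are given by $\rho$.\eop

\begin{lem}\label{lem:no}
\quad Let $G_0$ be a graph on $A\cup C$ with
$\sum_v|d_{G_0}(v)-\rho(v)|\le2k$. Suppose $C$ is partitioned into sets
$C_1,C_2$ with no edge between them, where $|F_1\cap C_1|\ge3h$ and
$F_2\subseteq C_2$. Then $\varphi$ is satisfiable.
\end{lem}

\textbf{Proof:}\quad Call $v$ \textit{exact} if $d_{G_0}(v)=\rho(v)$; all but at
most $2k$ vertices are exact. Each vertex of $A_2$ has degree at least $7h-2k$,
and so has a neighbor in $F_2$. Hence $A_2\subseteq C_2$. An exact vertex of
weight $0$ in $A_2$ shows that $|C_2|\ge b$.

An exact vertex of $F_1\cap C_1$ has degree $\alpha+a-1-N$, so $|C_1|\ge a-N$.
Now $C_1$ lies in $X\cup A_1\cup F_1$, a set of size $a+N$, and so omits at most
$2N$ of its vertices. Thus $C_1$ contains an exact vertex of $A_1$ of weight
$0$, which gives $|C_1|\ge a$. It follows that $|C_1|=a$ and $|C_2|=b$.

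So $C_1$ omits exactly $N$ vertices of $X\cup A_1\cup F_1$, and contains at
least $N$ customers. Each exact vertex of $F_1\cap C_1$ is nonadjacent to just
$N$ other vertices of $A\cup C_1$. If $C_1$ contained more than $N$ customers,
then at least $3h-2k$ vertices would therefore be adjacent to a customer. This
is impossible, as the degrees of the customers sum to at most $2N\mu+2k$. Hence
the sets $X_i=X\cap C_i$ form a split, and $C_i=X_i\cup A_i\cup F_i$.

Given $Y_1\subseteq X_1$ and $Y_2\subseteq X_2$, count the nonadjacent pairs
$(x,s)$ with $x\in Y_i$ and $s\in A\cup A_i$ for some $i$. Write
$\eta(v)=|d_{G_0}(v)-\rho(v)|$. Each $x\in Y_1\cup Y_2$ is in at least
$\lambda(x)-\eta(x)$ such pairs. Each $s\in A$ is in at most
$\min\{\lambda(s),|Y_1|+|Y_2|\}+\eta(s)$ of them. For $i=1,2$, each $s\in A_i$
is in at most $\min\{\lambda(s),|Y_i|\}+\eta(s)$ of them. So the split has
excess at most $2k$, and \eqref{eq:gap} applies.\eop

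\bigskip
The sequences $\pi_H$ and $\pi_k$ used in our reductions are obtained from
$\rho$ by adding a set $B$ of new vertices, and raising the degree of each
vertex in $A$ by $|B|$.

$\bullet$\quad For $\pi_H$, the set $B$ consists of $\alpha-1$ vertices of
degree $\alpha$.

$\bullet$\quad For $\pi_k$ with $k$ odd, $B$ consists of $\alpha$ vertices of
degree $\alpha$.

$\bullet$\quad For $\pi_k$ with $k$ even, $B$ consists of $\alpha$ vertices of
degree $\alpha$ and one vertex $z$ of degree $\alpha+k$. In this case we also
add $1$ to the degrees of one \textit{marked} vertex in $F_1$ and $k-1$
\textit{marked} vertices in $F_2$.

These sequences can be computed from $\varphi$ in polynomial time. Let $n$ be
the length of any one of them. The following facts are immediate from the
definitions.

\begin{obs}\label{obs:deg}
\mbox{}

(a)\quad $n+2k\le11h+\mu$, \ $|B\cup X|\le\ell$, \ $\alpha>2N+2k$ \ and \
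$\mu>k^2$.

(b)\quad Every degree is at least $\alpha$. Each $v\in A$ has degree
$n-1-\lambda(v)\ge n-1-2N$.

(c)\quad The degrees in $X$ are at least $5k\ell$, and those outside $B\cup X$
are at least $4h$.

(d)\quad The degrees in $F_2$ lie between $6h$ and $6h+\mu$.
\end{obs}

We need control over arbitrary realizations of these sequences. The main danger
is a realization in which $F_1$ is nearly independent and has a small
neighborhood. The proportions $4:6:7$ were chosen to rule this out. Call a graph
$H$ on $n$ vertices \textit{closed} if $d_H(u)+d_H(v)<n+2k$ for all distinct
nonadjacent $u,v$.

\begin{lem}\label{lem:closed}
\quad Let $G$ realize $\pi_H$ or $\pi_k$, and let $H$ be a closed graph obtained
from $G$ by adding edges. Then each vertex of $A$ has degree $n-1$ in $H$.
Moreover, there are sets $Z_1\subseteq F_1$ and $Z_2=F_2$, together containing
all but at most $71\mu$ vertices of $H$, such that
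\[\delta(H[Z_i])\ge\tfrac12|Z_i|+\tfrac15h\qquad\text{for $i=1,2$.}\]
\end{lem}

\textbf{Proof:}\quad The first assertion holds since
$(n-1-2N)+\alpha\ge n+2k$.

Nonadjacent vertices of $H$ have degree sum less than $11h+\mu$, so $F_2$ is a
clique in $H$. Let $W$ be the set of vertices in $F_2$ that are adjacent in $H$
to all of $F_1$. If $W=F_2$, then $F_1$ is also a clique in $H$, and we take
$Z_1=F_1$. So assume $W\ne F_2$.

A vertex $u\in F_2-W$ has $d_H(u)<7h+\mu$, and hence at most $\mu$ neighbors
outside $F_2$. This has two consequences. First, in $G$ every such $u$ has at
least $6h-\mu-|F_2-W|=|W|-h-\mu$ neighbors in $W$. Second, we can choose
$4h-\mu$ vertices of $F_1$ that are nonadjacent in $H$ to one such $u$. Each of
them has degree at most $4h+\mu$ in $H$, and at least $4h$ in $G$. Thus
$|W|\le4h+\mu$, and in $G$ each chosen vertex has at least $|W|-\mu$ neighbors
in $W$. Counting the edges of $G$ that leave $W$, we obtain
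\begin{align*}
(6h+\mu)|W|&\ge(4h-\mu)(|W|-\mu)+(7h-|W|)(|W|-h-\mu)\\
&\ge4h|W|+(7h-|W|)(|W|-h)-11h\mu.
\end{align*}
With $|W|=xh$, this gives $x^2-6x+7\ge-18\mu/h$, and so $(x-3)^2>1.96$. Since
$x<4.4$, we conclude that $x<1.6$.

At most $7h\mu$ edges of $H$ join $F_1$ to $F_2-W$. So at most $70\mu$ vertices
of $F_1$ have more than $0.1h$ neighbors in $F_2-W$. Let $Z_1$ consist of the
other vertices of $F_1$. At most $71\mu$ vertices lie outside $Z_1\cup Z_2$, and
\[\delta(H[Z_1])\ge4h-1.6h-0.1h-71\mu\ge2.2h,\]
as required.\eop

\section{Forcibly hamiltonian sequences}\label{s4}

\begin{thm}\label{thm:ham}
\quad If $\varphi$ is satisfiable, then $\pi_H$ has a realization that is not
1-tough. If $\varphi$ is not satisfiable, then every realization of $\pi_H$ is
hamiltonian.
\end{thm}

This implies Theorem~\ref{thm:mainH}, since hamiltonian graphs are 1-tough. We
need not prove that $\pi_H$ is always graphical. This can be tested in
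polynomial time, and if the test fails, then $\varphi$ is not satisfiable and
the reduction outputs the degree sequence of a large enough complete graph of
even order instead. The same convention applies to all reductions below.

\bigskip
\textbf{Proof of Theorem \ref{thm:ham}:}\quad If $\varphi$ is satisfiable, take
the graph $G_0$ of Lemma~\ref{lem:yes} and join $B$ completely to $A$. This
realizes $\pi_H$, and deleting the $\alpha$ vertices of $A$ leaves at least
$\alpha+1$ components.

Now suppose $\pi_H$ has a nonhamiltonian realization $G$. Add edges to $G$ to
get a maximal nonhamiltonian graph $H$. Adding an edge between two vertices with
degree sum at least $n$ cannot make a nonhamiltonian graph hamiltonian
\cite{BC}. So $H$ is closed, and Lemma~\ref{lem:closed} provides sets $Z_1,Z_2$.

We extend $Z_1,Z_2$ to a partition $C_1,C_2$ of $C$ in two stages. A vertex of
$C-X$ outside $Z_1\cup Z_2$ has at least $4h-71\mu$ neighbors in $Z_1\cup Z_2$.
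We put it in a set $C_i$ such that it has at least $h$ neighbors in $Z_i$. A
customer has at least $5\ell-|A|-|B\cup X|\ge3\ell$ neighbors in $C-X$. We put
it in a set $C_i$ that already contains more than $2N$ of them.

Let $d'_1\le d'_2\le\cdots$ be the degrees of $H[C_i]$. All of them exceed $2N$,
at most $2N$ of them are less than $h$, and at most $71\mu<h$ of them are less
than $\frac12|C_i|$. Hence $d'_j>j$ for all $j<\frac12|C_i|$, and $H[C_i]$ is
hamiltonian by Theorem~\ref{thm:chv}.

So the vertices of $H-A$ are partitioned into $\alpha+1$ pieces, namely two
cycles and the $\alpha-1$ single vertices of $B$. An edge between two different
pieces would let us cover both by one path. Then $H-A$ would be partitioned into
$\alpha$ paths, which the vertices of $A$, having degree $n-1$, would link into
a Hamilton cycle. So there is no such edge.

In particular, in $G$ each vertex of $B$ has neighborhood exactly $A$. Thus
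$G-B$ realizes $\rho$ and has no edge between $C_1$ and $C_2$. By
Lemma~\ref{lem:no}, $\varphi$ is satisfiable.\eop

\section{Forcibly {\boldmath$k$}-factor graphical sequences}\label{s5}

We use the factor theorem of Belck and Tutte. For disjoint sets $S,T$ of
vertices of a graph $H$, a component $D$ of $H-S-T$ is \textit{odd} if
$k|D|+e(D,T)$ is odd. With $q(S,T)$ denoting the number of odd components, let
\[\Theta(S,T)=k|S|-k|T|+\sum_{v\in T}d_{H-S}(v)-q(S,T).\]

\begin{thm}[\cite{Belck,Tutte}]\label{thm:tutte}
\; Let $H$ have $n$ vertices, with $kn$ even. Then $H$ has no $k$-factor if and
only if $\Theta(S,T)\le-2$ for some disjoint $S,T$.
\end{thm}

For $\pi_k$ the product $kn$ is even, since $n=2\alpha+a+b$ when $k$ is odd.

\begin{thm}\label{thm:fac}
\quad The sequence $\pi_k$ has a realization with no $k$-factor if and only if
$\varphi$ is satisfiable.
\end{thm}

This implies Theorem~\ref{thm:mainF}. Indeed, the problem is in coNP, because a
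realization and (if $kn$ is even) a pair $S,T$ as in Theorem~\ref{thm:tutte}
certify a negative answer.

\bigskip
\textbf{Proof of Theorem \ref{thm:fac}:}\quad If $\varphi$ is satisfiable, take
the graph $G_0$ of Lemma~\ref{lem:yes} and join $B$ completely to $A$. If $k$ is
even, also join $z$ to the marked vertices. This realizes $\pi_k$. For either
parity of $k$, the number $k|C_i|+e(C_i,B)$ is odd, so each $C_i$ contains an
odd component. Hence $\Theta(A,B)=-q(A,B)\le-2$, and there is no $k$-factor.

Conversely, suppose $G$ realizes $\pi_k$ and has no $k$-factor. Add edges to $G$
to get a maximal graph $H$ with no $k$-factor. Then $H$ is closed. This follows
from \cite{BC}, and we recall the argument. If $u,v$ are nonadjacent, then
$H+uv$ has a $k$-factor $F$ containing $uv$. Let $U=N_H(u)-N_F(u)$ and
$U'=N_H(v)-N_F(v)$. Since $F$ is regular, $|N_F(U)|\ge|U|$. If
$d_H(u)+d_H(v)\ge n+2k$, then $|U|+|U'|>n$, so $F$ has an edge $xy$ with
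$x\in U$ and $y\in U'$. Replacing $uv,xy$ by $ux,vy$ gives a $k$-factor of $H$,
a contradiction.

Let $Z_1,Z_2$ be as in Lemma~\ref{lem:closed}, and put $r=71\mu$. Fix a pair
$S,T$ with $\Theta=\Theta(S,T)\le-2$ in $H$. We determine this pair through a
series of observations.

\begin{obs}\label{obs:small}
\quad $|S\cup T|\le(k+1)r$, and $H[Z_i]-S-T$ is connected for $i=1,2$.
\end{obs}

\textbf{Proof:}\quad Let $p=\frac25h$. By Dirac's theorem, $H[Z_i]$ stays
hamiltonian when any $p$ or fewer vertices are deleted. So deleting $j$ vertices
from it leaves at most $\max\{1,j-p\}$ components. Write $s_i=|S\cap Z_i|$,
$t_i=|T\cap Z_i|$, $q_i=\omega(H[Z_i]-S-T)$, and
\[\theta_i=ks_i+\sum_{v\in T\cap Z_i}\bigl(d_{H[Z_i]-S}(v)-k\bigr)-q_i.\]
If $s_i<\delta(H[Z_i])-k$, then each term of the sum is positive, and
\[\theta_i\ge s_i+t_i-q_i\ge\min\{s_i+t_i-1,\,p\}.\]
Otherwise $\theta_i\ge ks_i-k(t_i+q_i)\ge k(2s_i-|Z_i|)\ge p-2k$.

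Each vertex outside $Z_1\cup Z_2$ lowers $\Theta$ by at most $k$, either as a
member of $T$ or by giving one further component. Hence
$\theta_1+\theta_2\le\Theta+kr\le kr-2$. Since $\theta_1,\theta_2\ge-1$ and
$p-2k>kr$, we must have $\theta_i\ge s_i+t_i-1$ for both $i$. So
$s_1+t_1+s_2+t_2\le kr<p$, and both assertions follow.\openeop

\bigskip
Call a component of $H-S-T$ \textit{large} if it meets $Z_1\cup Z_2$, and
\textit{small} otherwise. There are at most two large components, and at most
$r$ small ones.

\begin{obs}\label{obs:B}
\quad The set $T$ and all small components are contained in $B$.
\end{obs}

\textbf{Proof:}\quad Let $v\notin B\cup X$, so that $d_H(v)\ge4h$. If $v\in T$,
then
\[\Theta\ge4h-|S|-k|T|-(r+2)\ge4h-k(k+1)r-r-2>0,\]
which is false. If $v\notin S\cup T$, then $v$ has a neighbor in
$(Z_1\cup Z_2)-S-T$, and lies in a large component.

So $T$ and the small components lie in $B\cup X$, which has at most $\ell$
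vertices. From $\Theta\le-2$ we now get
\[k|S|+\sum_{v\in T}d_{H-S}(v)\le k\ell.\]
Thus a vertex of $T$ has degree at most $k\ell$, and a vertex of a small
component has degree at most $|S|+\ell\le2\ell$. By
Observation~\ref{obs:deg}\,(c), neither can be a customer.\openeop

\begin{obs}\label{obs:A}
\quad $A\subseteq S$.
\end{obs}

\textbf{Proof:}\quad Suppose $y=|A-S|\ge1$. The vertices of $A-S$ are not in
$T$, and have degree $n-1$. So $H-S-T$ is connected, and
\[\Theta\ge k(\alpha-y)+|T|(y-k)-1.\]
If $y\ge k$, the right side is at least $-1$. If $y<k$, then $|T|\le\alpha+1$
shows that it is at least $y(\alpha-k+1)-k-1\ge\alpha-2k>0$. Either way we
contradict $\Theta\le-2$.\openeop

\bigskip
Let $B_0=B$ if $k$ is odd, and $B_0=B-\{z\}$ if $k$ is even, so that
$|B_0|=\alpha$. Let $s=|S-A|$, let $q_0$ be the number of small components
meeting $B_0$, and put
\[\xi=k|B_0-T|+\sum_{v\in B_0\cap T}d_{H-S}(v)-q_0.\]
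Since $q_0\le|B_0-T|$, we have $\xi\ge0$. Put $\zeta=d_{H-S}(z)-k$ if $z\in T$,
and $\zeta=-1$ if $\{z\}$ is a component of $H-S-T$. In all other cases,
including that of odd $k$, put $\zeta=0$. If $o\le2$ is the number of odd large
components, then Observations~\ref{obs:B} and~\ref{obs:A} give
\begin{equation}\label{eq:final}
-2\ge\Theta\ge\xi+ks+\zeta-o.
\end{equation}

Suppose $\{z\}$ is a component, so that $k\ge2$. Then either $s\ge1$, or $z$ has
at least $k$ neighbors in $B_0\cap T$ and hence $\xi\ge k$. In both cases
$\xi+ks+\zeta>0$, contrary to \eqref{eq:final}. If $z\in T$, then
$\zeta\ge-s$, and so $ks+\zeta\ge s$. Thus \eqref{eq:final} always forces
\[s=0,\qquad\xi=0,\qquad\zeta=0,\qquad o=2.\]

In particular, $S=A$. Since $\xi=0$, no vertex of $B_0\cap T$ has a neighbor
outside $A$. Moreover, either $B_0\subseteq T$, or $k=1$ and each vertex of
$B_0-T$ is a component by itself. In both cases no vertex of $B_0$ has a
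neighbor outside $A$, so in $G$ each of them has neighborhood exactly $A$.

If $k$ is even, an odd component must send an edge to $T$, and so $z\in T$. Then
$\zeta=0$ shows that in $G$ the vertex $z$ is adjacent to all of $A$ and to $k$
vertices of $C$.

Consequently, the degrees of $G-B$ differ from $\rho$ by at most $2k$ in total.
The two large components partition $C$, one containing $Z_1$ and the other
$F_2$. By Lemma~\ref{lem:no}, $\varphi$ is satisfiable.\eop

\section{Large minimum degree and other properties}\label{s6}

By Dirac's theorem, a graphical sequence with $n\ge3$ and $d_1\ge\frac12n$ is
forcibly hamiltonian. The problem is already hard slightly below this bound. We
use a padding like the one applied to individual graphs in \cite{DHK}. A graph
is \textit{pancyclic} if it has cycles of all lengths from $3$ to its order.

\begin{thm}\label{thm:dense}
\quad Fix $\varepsilon>0$, and consider only graphical sequences with
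$d_1\ge\frac12n-n^{\varepsilon}$.

(a)\quad Let $P$ be a property that holds for all pancyclic graphs and implies
1-toughness. Then it is coNP-hard to recognize the forcibly $P$ sequences.

(b)\quad For every fixed $k\ge1$, it is coNP-complete to recognize the forcibly
$k$-factor graphical sequences.
\end{thm}

\textbf{Proof:}\quad Let $\pi$ be $\pi_H$ or $\pi_k$, of length $n$, and let
$t=3n^{\lceil1/\varepsilon\rceil}$. Form a sequence $\pi'$ of length $n'=n+2t$
as follows. Raise the degrees in $A$ by $2t$, and all other degrees by $t$. Then
add a set $U$ of $t$ vertices of degree $n'-1$, and a set $B'$ of $t$ vertices
of degree $\alpha+t$. Every term of $\pi'$ exceeds
$t\ge\frac12n'-(n')^{\varepsilon}$.

If $\varphi$ is satisfiable, take the realization of $\pi$ constructed in
Theorem~\ref{thm:ham} or~\ref{thm:fac}. Join $B'$ to $A$, and join each vertex
of $U$ to all other vertices. The result realizes $\pi'$. Using $A\cup U$ and
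$B\cup B'$ in place of $A$ and $B$, we see that it is not 1-tough or has no
$k$-factor, respectively.

Suppose $\varphi$ is not satisfiable, and let $G'$ realize $\pi'$. At most
$\lambda(A)\le\alpha-1$ vertices outside $A$ have a nonneighbor in $A$. So $t$
of the vertices of degree $\alpha+t$, say $b_1,\dots,b_t$, have neighborhood
exactly $A\cup U$. Deleting them and $U$ leaves a realization $G$ of $\pi$.

For (b), $G$ has a $k$-factor, and so does the complete bipartite graph between
$U$ and $\{b_1,\dots,b_t\}$. Together these form a $k$-factor of $G'$. For (a),
$G$ has a Hamilton cycle. Take one of its edges $xy$ with $y\in A$, and replace
it by the path $x,u'_1,b_1,\dots,u'_t,b_t,y$, where $U=\{u'_1,\dots,u'_t\}$.
Thus $G'$ is hamiltonian. It has at least $t^2+\binom t2>\frac14(n')^2$ edges,
and a hamiltonian graph with this many edges is pancyclic \cite{Bondy}.\eop

\begin{cor}\label{cor:other}
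\quad For graphical sequences $\pi$, the following hold.

(a)\quad Deciding whether $\pi$ is forcibly traceable is coNP-hard.

(b)\quad For each fixed rational $t$ with $0<t\le1$, deciding whether $\pi$ is
forcibly $t$-tough is coNP-complete.

(c)\quad Given $\pi$ and $\kappa$, deciding whether $\pi$ is forcibly
$\kappa$-connected is coNP-complete.
\end{cor}

\textbf{Proof:}\quad In (b) and (c), a realization and a cutset certify a
negative answer, so we only need to prove hardness. In $\pi_H$, at least
$\alpha-\lambda(A)$ vertices of $A$ have degree $n-1$. For
$p\le\alpha-\lambda(A)$, let $\pi^{(p)}$ be obtained by deleting $p$ of them and
lowering the other degrees by $p$. Then $G$ realizes $\pi^{(p)}$ if and only if
the join $K_p+G$ realizes $\pi_H$. Taking $p=1$ proves (a).

For (b), choose $\alpha$ in step (3) so that $t\alpha$ is an integer exceeding
$\lambda(A)$. In particular $t\alpha>4N$. Let $p=(1-t)\alpha$, and let $A'$
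consist of the $t\alpha$ remaining vertices of $A$. If $\varphi$ is satisfiable,
then some realization $G$ of $\pi^{(p)}$ has $\omega(G-A')\ge\alpha+1$, and is
not $t$-tough. Otherwise, let $G$ be any realization, and let
$\omega(G-S)>1$. Since $K_p+G$ is hamiltonian, $\omega(G-S)\le|S|+p$. This is at
most $|S|/t$ if $|S|\ge t\alpha$. If $|S|<t\alpha$, then $G-S$ contains a vertex
of $A'$, so at most $2N$ vertices of $G-S$ lie outside its component. Hence
$\omega(G-S)\le2N+1$, while $|S|\ge\delta(G)-2N\ge t\alpha-2N\ge2N+1$. So $G$ is
$t$-tough.

For (c), take the sequence $\rho$ and $\kappa=\alpha+1$. If $\varphi$ is
satisfiable, Lemma~\ref{lem:yes} gives a realization with a cutset of size
$\alpha$. Conversely, let a realization have a cutset $S$ with $|S|\le\alpha$.
If $S\ne A$, then as above some component left by $S$ has at most $2N$ vertices.
These have degree less than $\alpha+2N$, which is impossible. So $S=A$. Joining
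$\alpha-1$ new vertices to $A$ then gives a nonhamiltonian realization of
$\pi_H$, and $\varphi$ is satisfiable by Theorem~\ref{thm:ham}.\eop

\bigskip
Theorem~\ref{thm:mainH} asserts hardness but not completeness. The definition
only places the problem in $\Pi_2^p$, since a nonhamiltonian realization need
not come with a short proof that it is nonhamiltonian. For the sequences $\pi_H$
a cutset always supplies such a proof, and we do not know whether something
similar holds in general.

\begin{prob}
\quad Is the recognition of forcibly hamiltonian sequences in coNP?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Factors} D. Bauer, H.J. Broersma, J. van den Heuvel, N. Kahl and
E. Schmeichel, Degree sequences and the existence of $k$-factors.
\textit{Graphs Combin.} 28 (2012), 149--166.

\bibitem{Tough} D. Bauer, H.J. Broersma, J. van den Heuvel, N. Kahl and
E. Schmeichel, Toughness and vertex degrees. \textit{J. Graph Theory} 72 (2013),
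209--219.

\bibitem{Survey} D. Bauer, H.J. Broersma, J. van den Heuvel, N. Kahl, A. Nevo,
E. Schmeichel, D.R. Woodall and M. Yatauro, A survey of best monotone degree
conditions for graph properties. arXiv:1405.5760.

\bibitem{BLNS} D. Bauer, L. Lesniak, A. Nevo and E. Schmeichel, On the necessity
of Chv\'atal's Hamiltonian degree condition. \textit{AKCE Int. J. Graphs Comb.}
17 (2020), 665--669.

\bibitem{Belck} H.-B. Belck, Regul\"are Faktoren von Graphen. \textit{J. Reine
Angew. Math.} 188 (1950), 228--252.

\bibitem{Bondy} J.A. Bondy, Pancyclic graphs I. \textit{J. Combin. Theory
Ser.~B} 11 (1971), 80--84.

\bibitem{BC} J.A. Bondy and V. Chv\'atal, A method in graph theory.
\textit{Discrete Math.} 15 (1976), 111--135.

\bibitem{Chv} V. Chv\'atal, On Hamilton's ideals. \textit{J. Combin. Theory
Ser.~B} 12 (1972), 163--168.

\bibitem{DHK} E. Dahlhaus, P. Hajnal and M. Karpinski, On the parallel
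complexity of Hamiltonian cycle and matching problem on dense graphs.
\textit{J. Algorithms} 15 (1993), 367--384.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, Graphs with prescribed degrees of
vertices (in Hungarian). \textit{Mat. Lapok} 11 (1960), 264--274.

\bibitem{GJ} M.R. Garey and D.S. Johnson, \textit{Computers and Intractability}.
Freeman, San Francisco, 1979.

\bibitem{Kundu} S. Kundu, The $k$-factor conjecture is true. \textit{Discrete
Math.} 6 (1973), 367--376.

\bibitem{LV} M. Las Vergnas, \textit{Probl\`emes de couplages et probl\`emes
hamiltoniens en th\'eorie des graphes}. Thesis, Universit\'e Paris VI, 1972.

\bibitem{LMS} D. Lokshtanov, D. Marx and S. Saurabh, Known algorithms on graphs
of bounded treewidth are probably optimal. \textit{ACM Trans. Algorithms} 14
(2018), Article 13.

\bibitem{NW} C.St.J.A. Nash-Williams, \textit{Valency sequences which force
graphs to have Hamiltonian circuits}. Interim report, University of Waterloo,
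1969.

\bibitem{Rao} S.B. Rao, A survey of the theory of potentially $P$-graphic and
forcibly $P$-graphic degree sequences. In \textit{Combinatorics and Graph
Theory}, Lecture Notes in Math. 885, Springer, 1981, 417--440.

\bibitem{Tutte} W.T. Tutte, The factors of graphs. \textit{Canad. J. Math.} 4
(1952), 314--328.

\bibitem{Wang} K. Wang, An efficient algorithm to test forcibly-connectedness of
graphical degree sequences. arXiv:1803.00673.

\bibitem{Zhang} L.-M. Zhang, A Chv\'atal-type codegree condition for Hamiltonian
cycles in $k$-uniform hypergraphs. arXiv:2609.08613.

\bibitem{ZT} Z. Zhang and R. Tian, Potentially planar degree sequences:
characterization and complexity. arXiv:2611.32060.

\end{thebibliography}

\end{document}
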